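\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\real{\mathbb{R}}
\def\var{\mathrm{var}}
\def\id{\mathrm{id}}
\def\Lip{\mathrm{Lip}}
\def\one{\mathbf{1}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\UU{\mathcal{U}}

\begin{document}
\title[An elementary proof of linear response]
{An elementary proof of linear response for piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baladi and Smania that the SRB
measure $\mu_t$ of a $C^2$ family of piecewise expanding $C^3$ unimodal
maps is differentiable at $t=0$, as a Radon measure, when the family is
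tangent to the topological class of a good mixing map. The proof consists
in differentiating the iterates of the transfer operator on a constant
function, away from their jumps. It uses only functions of bounded
variation and the Leibniz rule for integrals with moving endpoints.
The same argument yields the linear response formula and the higher
differentiability of $\int\psi\,d\mu_t$ within a topological class,
where the hypothesis on $\psi$ for $C^j$ dependence drops from
$C^{j+\Lip}$ to $C^{j-1}$.
\end{abstract}
\maketitle

\section{Introduction}

A smooth family of dynamical systems $f_t$ with SRB measures $\mu_t$ has
{\it linear response} when $\mu_t$ can be differentiated with respect to
$t$. Ruelle \cite{Ru} established this property, and computed the
derivative, for uniformly hyperbolic attractors (see \cite{BICM} for a
survey). For piecewise expanding unimodal maps, $\mu_t=\rho_t\,dx$ has
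a density with jumps along the postcritical orbit. These jumps move with
$t$, and Keller's modulus of continuity $|t\log|t||$ \cite{Ke} cannot be
improved in general \cite{Ba}.

Baladi and Smania \cite{BS1} proved that linear response does hold, with an
explicit formula, if $f_t$ is tangent to the topological class of $f_0$.
They applied an extension of the Keller--Liverani theorem \cite{KL} on
Banach spaces built from the postcritical orbit. In \cite{BS3} they gave two
more proofs, in which $f_t$ is conjugated back to $f_0$. As the
conjugacies are not smooth in space, both need spaces of bounded
$p$-variation, a regularisation argument, and a uniform H\"older bound for
the infinitesimal conjugacy, which rests in turn on \cite{BS2}. One of the
two gives higher derivatives but no formula. The other gives the formula,
using the decomposition of $\rho_t$ from \cite{Ba} and a further
decomposition of its regular part. Contreras \cite{Co} later gave another
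proof of differentiability, for $C^1$ observables.

In this note both theorems of \cite{BS3} are obtained from one argument.
Let $\LL_t$ be the transfer operator of $f_t$, so that $\rho_t$ is the
limit of $u_n(t,\cdot)=\LL_t^n(1/2)$. In a topological class, $u_n$ is
smooth in $(t,x)$ away from finitely many disjoint curves, whose speeds are
bounded independently of $n$. We differentiate $u_n$ only {\it between} the
curves, so that no Dirac mass is ever fed to the transfer operator. The
chain rule gives a triangular recursion for the derivatives, in the usual
space $BV$. Its diagonal entries contract, except that $\LL_t$ preserves
integrals. It thus remains to control the integrals of the $t$-derivatives.
But $\int u_n\,dx=1$ for all $t$, so the Leibniz rule expresses these
integrals through jumps of derivatives of lower order, and a sum of jumps
is bounded by a variation.

Section~\ref{smooth} carries this out and proves Theorem~\ref{main}, which
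contains Theorem~3.1 and Corollary~4.4 of \cite{BS3} and asks less of the
observable. In Section~\ref{formula}, we let $n\to\infty$ in the
first-order recursion and get the linear response formula
(Theorem~\ref{lrf}, which is \cite[Theorem~4.1]{BS3}). The resolvent in
this formula needs a normalisation, see Remark~\ref{normal}.

The only dynamical result used without proof in these theorems is the
classical spectral gap on $BV$ for the single map $f_0$. The uniform
bounds that we need (Proposition~\ref{unif}) are standard, and hold also
for families without linear response. We prove them in the appendix all the
same.

Several ingredients come from earlier work. The closest in method is that
of Contreras and Dolgopyat \cite{CD}, who differentiate iterates of the
transfer operator of a fixed map pointwise in $x$, using the weighted
operators \eqref{ops}, in order to study the regularity of its density.
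The smoothness of the conjugacies in $t$, the idea of following the jumps
along them, and the reduction of tangent families to families in the class
are due to \cite{BS1}. What we add is the pointwise differentiation in $t$,
with conservation of mass closing the induction (Lemma~\ref{key}).

\section{Definitions and notation -- Smoothness of the conjugacies}

\subsection{The setting}

We use the terminology of \cite{BS3}. Put $I=[-1,1]$, $c=0$,
$I_-=[-1,0]$ and $I_+=[0,1]$. Let $\BB^k$ be the Banach space of continuous
real functions on $I$ whose restrictions to $I_\pm$ are $C^k$. The
{\it piecewise expanding $C^k$ unimodal maps} form the convex set $\UU^k$
of those $f\in\BB^k$ with $f(I)\subset I$, $f(\pm1)=-1$ and $\inf|f'|>1$.
Write $c_k=f^k(c)$. Such a map is {\it mixing} if it is topologically mixing
on $[c_2,c_1]$. It is {\it good} if $c$ is not periodic, or if $c$ has minimal
period $q$ and both one-sided derivatives of $f^q$ at $c$ have modulus
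$>2$. A {\it lap} of a map is a maximal interval of monotonicity.

A {\it $C^j$ family in $\UU^k$} is a $C^j$ map $t\mapsto f_t\in\BB^k$,
defined near $0$, with values in $\UU^k$. The SRB measure
$\mu_t=\rho_t\,dx$ is the absolutely continuous invariant probability
measure of $f_t$. The family is {\it in the topological class} of $f_0$ if
there are homeomorphisms $h_t$ of $I$ with
\begin{equation}\label{conj}
h_0=\id\,,\qquad h_t\circ f_0=f_t\circ h_t\,.
\end{equation}
They necessarily fix $-1$, $c$ and $1$. The family is {\it tangent to the
topological class} of $f_0$ if there is a family $\tilde f_t$ of the same
smoothness, in the topological class of $\tilde f_0=f_0$, with
$\partial_t\tilde f_t|_{t=0}=\partial_tf_t|_{t=0}$. Limits of Radon measures
are taken against continuous functions, as in \cite{BS3}.

The parameter ranges over $T=[-\epsilon,\epsilon]$, where $\epsilon>0$ will
be decreased finitely many times. We fix $\Lambda>1$ with
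$|f_t'|\ge\Lambda$ for $t\in T$. Constants $C$ do not depend on $t$, on the
number $n$ of iterations, or on the functions being estimated.

\subsection{The conjugacies $h_t$ and their derivative $\alpha$}\label{motions}

Let $j\ge1$, and let $f_t$ be a $C^{j+1}$ family in $\UU^{j+2}$, in the
topological class of $f_0$. Extend $f_0|_{I_\pm}$ to uniformly expanding
$C^{j+2}$ diffeomorphisms of $\real$, and extend $(f_t-f_0)|_{I_\pm}$ by a
bounded linear extension operator for the $C^{j+2}$ norm. After decreasing
$\epsilon$ and $\Lambda$, we get diffeomorphisms $f_{t,\pm}$ of $\real$ whose
inverses $g_{t,\pm}$ contract by $\Lambda^{-1}$. The functions $f_{t,\pm}(x)$,
$f'_{t,\pm}(x)$ and $g_{t,\pm}(x)$ are $C^{j+1}$ in $(t,x)$.

The next lemma is a form of \cite[Proposition~2.4]{BS1}. We prove it by the
implicit function argument familiar from structural stability
(see e.g.\ \cite{LMM}).

\begin{lemma}\label{motion}
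The map $t\mapsto h_t$ is $C^j$ from $T$ to the space $\ell^\infty(I)$ of
bounded functions with the supremum norm.
\end{lemma}

\begin{proof}
For each $x\in I$ choose a sign $\sigma(x)$ with $x\in I_{\sigma(x)}$. For
$h\in\ell^\infty(I)$ put
$$\Phi(t,h)(x)=g_{t,\sigma(x)}\bigl(h(f_0(x))\bigr)\,.$$
By Taylor's formula, $\Phi$ is $C^j$. Each $\Phi(t,\cdot)$ contracts by
$\Lambda^{-1}$, and its unique fixed point is $h_t$, by \eqref{conj}. Since
$\id-\partial_h\Phi$ is invertible, the implicit function theorem applies.
\end{proof}

Set $v=\partial_tf_t|_{t=0}$. The {\it infinitesimal conjugacy} is the bounded
function $\alpha=\partial_th_t|_{t=0}$. Differentiating \eqref{conj} gives
\begin{equation}\label{tce}
\alpha(c)=0\,,\qquad v=\alpha\circ f_0-f_0'\,\alpha
\quad\text{on each of $I_-$ and $I_+$.}
\end{equation}
Hence, if $M(x)\in[0,\infty]$ is the first time at which the orbit of $x$
hits $c$,
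\begin{equation}\label{alpha}
\alpha(x)=-\sum_{0\le i<M(x)}\frac{v(f_0^i(x))}{(f_0^{i+1})'(x)}\,.
\end{equation}

The following fact plays no role in our proof of differentiability. We
include it because it is part of the statement of \cite[Theorem~4.1]{BS3}.
(A sharper, log-Lipschitz, bound is proved in \cite{GS}.)

\begin{lemma}\label{holder}
The function $\alpha$ is $\beta$-H\"older for every $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
Write $f=f_0$ and $Q(x,y)=(\alpha(x)-\alpha(y))/(x-y)$. If $x\ne y$ lie in
the same $I_\pm$, then $f'(x)$ and $f'(y)$ are within $C|x-y|$ of
$(f(x)-f(y))/(x-y)$, so \eqref{tce} gives $|Q(f(x),f(y))-Q(x,y)|\le C$.
Fix $m$ with $\Lambda^{m(\beta-1)}\le1/4$. For $\eta>0$, the number
$$S=\sup_{x,y\in I}\frac{|\alpha(x)-\alpha(y)|}{|x-y|^\beta+\eta}$$
is finite. If $x\ne y$ lie in one closed lap of $f^m$, then
$E=|f^m(x)-f^m(y)|/|x-y|$ is at least $\Lambda^m$, and
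\begin{align*}
|\alpha(x)-\alpha(y)|
&\le E^{-1}|\alpha(f^m(x))-\alpha(f^m(y))|+Cm|x-y|\\
&\le(S/4+2Cm)(|x-y|^\beta+\eta)\,.
\end{align*}
Let $d$ be the length of the shortest lap of $f^m$. An interval of length at
most $d$ is covered by two adjacent laps, so
$S\le\max\{S/2+4Cm,\ 2d^{-\beta}\sup|\alpha|\}$. This bounds $S$
independently of $\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Transfer operators on functions of bounded variation}

Let $BV$ be the Banach space of functions of bounded variation on $\real$
which vanish outside $I$, modulo null sets. The norm $\|\varphi\|$ is the
total variation of the measure $\varphi'$, jumps at $\pm1$ included. We have
$\|\varphi\|_{L^1}\le2\|\varphi\|_{L^\infty}\le\|\varphi\|$, and
\begin{equation}\label{bv}
\|\varphi_1\varphi_2\|\le\|\varphi_1\|\,\|\varphi_2\|\,,\qquad
\sum_{x}|\varphi(x+)-\varphi(x-)|\le\|\varphi\|\,.
\end{equation}
For integers $b\ge0$ define
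\begin{equation}\label{ops}
\LL_t\varphi(x)=\sum_{f_t(y)=x}\frac{\varphi(y)}{|f_t'(y)|}\,,\qquad
\LL_{t,b}\,\varphi=\LL_t\bigl((f_t')^{-b}\varphi\bigr)\,.
\end{equation}
The operator $\LL_t$ preserves integrals and does not increase the $L^1$ norm.

We take from the literature the following theorem (see \cite{HK} and
\cite[Chapter~3]{Bbook}; it is recalled in \cite[Lemma~3.1]{BS1}): if
$f_0\in\UU^2$ is mixing, then $1$ is an algebraically simple eigenvalue of
$\LL_0$ on $BV$, and the remaining spectrum lies in a disc of radius less
than $1$. Thus, for some $\theta_0<1$,
\begin{equation}\label{gap0}
\|\LL_0^n\varphi\|\le C\theta_0^n\|\varphi\|
\qquad\text{if }\textstyle\int\varphi\,dx=0\,.
\end{equation}
Its standard uniform version is proved in the appendix:

\begin{proposition}\label{unif}
Let $f_t$ be a $C^2$ family in $\UU^3$ with $f_0$ mixing. Suppose that $f_0$
is good or that the family is in the topological class of $f_0$. Given
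$j\ge1$, there are $\epsilon>0$, $C$ and $\theta<1$ such that, for $t\in T$,
$n\ge0$ and $\varphi\in BV$, we have $\|\LL_t^n\varphi\|\le C\|\varphi\|$ and
\begin{equation}\label{gap}
\|\LL_{t,b}^n\,\varphi\|\le C\theta^n\|\varphi\|\qquad
\text{if $1\le b\le j$, or if $b=0$ and }\textstyle\int\varphi\,dx=0\,.
\end{equation}
\end{proposition}

Put $\chi=\frac12\one_I$. By \eqref{gap}, $\LL_t^n\chi$ converges in $BV$,
uniformly in $t$, to an invariant probability density. There is no other,
by \eqref{gap} and the density of $BV$ in $L^1(I)$. So the limit is
$\rho_t$, and $\|\rho_t\|\le C$.

\section{Differentiability of the SRB measure via the Leibniz rule}
\label{smooth}

This section treats families in a topological class, to all orders at once.
Linear response itself requires only the case $j=1$.

\begin{theorem}\label{main}
Let $j\ge1$, and let $f_t$ be a $C^{j+1}$ family in $\UU^{j+2}$, in the
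topological class of a mixing map $f_0$. There is $\epsilon>0$ such that
$R(t)=\int\psi\,d\mu_t$ is $C^j$ on $[-\epsilon,\epsilon]$ for every
$\psi\in C^{j-1}(I)$. In particular, $t\mapsto\mu_t$ is $C^1$ as a path of
Radon measures.
\end{theorem}

Changing the maps by $O(t^2)$ changes the densities by $o(t)$ in $L^1$ when
$f_0$ is good and mixing (Proposition~\ref{tangent}). So the theorem implies:

\begin{corollary}\label{cor}
Let $f_t$ be a $C^2$ family in $\UU^3$, tangent to the topological class of a
good mixing map $f_0$. Then $t\mapsto\int\psi\,d\mu_t$ is differentiable at
$0$ for every continuous $\psi$.
\end{corollary}

We first fix some notation. For $0\le r\le j+1$, let $\EE^r$ be the set of
finite sums of functions
\begin{equation}\label{piece}
u(t,x)=\phi(t,x)\,\one_{h_t(J)}(x)\,,\qquad
\phi\in C^r(T\times\real)\,,\quad J\subset I\text{ an interval.}
\end{equation}
We disregard values on finitely many of the curves $x=h_t(p)$, $p\in I$.
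These curves are pairwise disjoint, and $\EE^r$ is an algebra. Let
$D_t,D_x:\EE^r\to\EE^{r-1}$ be the ordinary partial derivatives off the
curves: in \eqref{piece}, they act on $\phi$ alone. For $u\in\EE^{k+1}$ put
$$
|u|_k=\sum_{a+b\le k}\ \sup_{t\in T}\|D_t^aD_x^bu(t,\cdot)\|<\infty\,.
$$
Finally, set $(\LL u)(t,\cdot)=\LL_t(u(t,\cdot))$. Cutting $J$ at $c$, we may
assume in \eqref{piece} that $J\subset I_\sigma$ for a sign $\sigma$. Then
\eqref{conj} gives
\begin{equation}\label{image}
\LL u=\frac{\phi(t,\cdot)}{|f'_{t,\sigma}|}\circ g_{t,\sigma}
\cdot\one_{h_t(f_0(J))}\,,
\end{equation}
so $\LL$ preserves $\EE^r$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u_n=\LL^n\chi\in\EE^{j+1}$ and $R_n(t)=\int\psi\,u_n\,dx$. We know that
$R_n\to R$ uniformly. Since $u_{n+1}-u_n=\LL^n(\LL\chi-\chi)$, and
$\LL\chi-\chi$ has zero integral for each $t$, Lemma~\ref{key} below gives
\begin{equation}\label{cauchy}
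\sum_n|u_{n+1}-u_n|_j<\infty\,.
\end{equation}
By Lemma~\ref{leibniz} below, each $R_n$ is $C^j$, and
$$\|R_{n+1}-R_n\|_{C^j(T)}\le C\|\psi\|_{C^{j-1}}|u_{n+1}-u_n|_j\,.$$
Hence $R_n\to R$ in $C^j(T)$.
\end{proof}

The first of the two lemmas is calculus. Its point is that the constant
does not depend on the number of curves along which $u$ jumps.

\begin{lemma}\label{leibniz}
Let $u\in\EE^{j+1}$, $1\le a\le j$ and $\psi\in C^{a-1}(I)$. Then
$t\mapsto\int\psi u\,dx$ is $C^a$, and
$$
\Bigl|\frac{d^a}{dt^a}\int\psi u\,dx-\int\psi\,D_t^au\,dx\Bigr|
\le C\|\psi\|_{C^{a-1}}\,|u|_{a-1}\,.
$$
\end{lemma}

\begin{proof}
Write $\dot h_t=\partial_th_t$ and
$[u]_p(t)=u(t,h_t(p)+)-u(t,h_t(p)-)$. This jump vanishes identically for all
but finitely many $p\in I$. We have
\begin{align}
\frac{d}{dt}\int\psi u\,dx&=\int\psi\,D_tu\,dx
-\sum_p\psi(h_t(p))\,\dot h_t(p)\,[u]_p\,,\label{rule1}\\
\frac{d}{dt}[u]_p&=[D_tu]_p+\dot h_t(p)\,[D_xu]_p\,.\label{rule2}
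\end{align}
Indeed, both identities are linear in $u$, and for a function \eqref{piece}
they are the Leibniz rule and the chain rule. Apply them repeatedly. The
difference to be estimated becomes a sum, over $p$ and over $k+l\le a-1$, of
the jumps $[D_t^kD_x^lu]_p$ multiplied by continuous coefficients. Each
coefficient is linear in the derivatives of $\psi$ of order at most $a-1$ at
$h_t(p)$, and polynomial in the $t$-derivatives of $h_t(p)$ of order at most
$a$. By Lemma~\ref{motion} it is bounded by $C\|\psi\|_{C^{a-1}}$, uniformly
in $p$. Since $h_t$ is injective, \eqref{bv} gives
$\sum_p|[D_t^kD_x^lu]_p|\le\|D_t^kD_x^lu(t,\cdot)\|$.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{key}
If $u\in\EE^{j+1}$ and $\int u(t,x)\,dx=0$ for all $t\in T$, then
$\sum_n|\LL^nu|_j<\infty$.
\end{lemma}

\begin{proof}
{\bf Step I: the recursion.}
Put $A=1/f_t'$ and $B=\partial_tf_t/f_t'$ on $I$, and $A_x=D_xA$, $B_x=D_xB$.
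All four functions belong to $\EE^j$, because $f_{t,\pm}$ and $f'_{t,\pm}$
are jointly $C^{j+1}$. Each inverse branch $g$ satisfies
$\partial_xg=A\circ g$ and $\partial_tg=-B\circ g$. Differentiating
\eqref{image}, we get the following identities of operators on $\EE^1$:
\begin{equation}\label{comm}
D_x\LL=\LL\,(AD_x+A_x)\,,\qquad D_t\LL=\LL\,(D_t-BD_x-B_x)\,.
\end{equation}
Order the pairs $(a,b)$ with $a+b\le j$ first by $a+b$ and then by $a$:
$$(0,0)\prec(0,1)\prec(1,0)\prec(0,2)\prec(1,1)\prec(2,0)\prec\cdots$$
Iterating \eqref{comm} and expanding the product, we find on $\EE^{j+1}$
\begin{equation}\label{triangle}
\begin{split}
D_t^aD_x^b\LL&=\LL\,(D_t-BD_x-B_x)^a(AD_x+A_x)^b\\
&=\LL\Bigl(A^bD_t^aD_x^b+\sum_{(k,l)\prec(a,b)}\gamma^{ab}_{kl}\,D_t^kD_x^l\Bigr)\,.
\end{split}
\end{equation}
Here $\gamma^{ab}_{kl}\in\EE^1$, since each of $A$, $A_x$, $B$, $B_x$ is
differentiated at most $j-1$ times.

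\smallskip
{\bf Step II: the induction.}
Call a sequence of functions $w_n(t,x)$ {\it summable} if
$\sum_n\sup_t\|w_n(t,\cdot)\|<\infty$. We show that $w_n=D_t^aD_x^b\LL^nu$ is
summable, assuming this for all pairs preceding $(a,b)$. By
\eqref{triangle}, \eqref{bv} and the induction hypothesis, the sequence
$e_n=w_{n+1}-\LL_{t,b}\,w_n$ is summable. Moreover,
\begin{equation}\label{duhamel}
w_n=\LL_{t,b}^n\,w_0+\sum_{i=0}^{n-1}\LL_{t,b}^{\,n-1-i}e_i\,.
\end{equation}
If $b\ge1$, then \eqref{gap} shows that $w_n$ is summable.

If $b=0$, put $m_n(t)=\int w_n\,dx$. Recall that $\int\LL^nu\,dx=0$ for all
$t$. For $a=0$ this says that $m_n=0$. For $a\ge1$, Lemma~\ref{leibniz} with
$\psi=1$ gives
$$\sup_t|m_n(t)|\le C\,|\LL^nu|_{a-1}\,,$$
and the right-hand side has a finite sum by the induction hypothesis.
Replacing $w_n$ by $w_n-m_n\chi$ therefore changes $w_n$ and $e_n$ by
summable sequences. After this replacement, all $w_n$ and $e_n$ have zero
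integral, and we conclude again by \eqref{duhamel} and \eqref{gap}.
\end{proof}

\section{The linear response formula}\label{formula}

The formula is the limit of \eqref{rule1} and \eqref{comm}. To state it, write
$\rho=\rho_0$ and $s_p=\rho(p+)-\rho(p-)$. Like any function of bounded
variation, $\rho$ is the sum of a continuous function $\rho_{reg}$ and of
$$
\rho_{sal}=-\sum_ps_p\one_{(-\infty,p)}\,,\qquad\text{with}\quad
\rho_{sal}'=\sum_ps_p\,\delta_p\,.
$$

\begin{theorem}\label{lrf}
Let $f_t$ be a $C^2$ family in $\UU^3$, tangent to the topological class of a
good mixing map $f_0$. Let $v=\partial_tf_t|_{t=0}$, and define $\alpha$ by
\eqref{alpha}. Then $\alpha$ is $\beta$-H\"older for all $\beta<1$, we have
$\rho_{reg}'\in BV$, and, as Radon measures,
\begin{equation}\label{limit}
\lim_{t\to0}\frac{\mu_t-\mu_0}{t}=-\alpha\rho_{sal}'+w\,dx\,.
\end{equation}
Here $w$ is the unique element of $BV$ such that
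\begin{equation}\label{weq}
(\id-\LL_0)w=-\LL_0\bigl(B_x\rho+B\rho_{reg}'\bigr)\,,\qquad
\int w\,dx=\sum_p\alpha(p)s_p\,,
\end{equation}
where $B=v/f_0'$ and $B_x$ is its derivative on each of $I_\pm$.
If $v=X\circ f_0$ with $X\in C^2(I)$, this reads
\begin{equation}\label{BSformula}
\lim_{t\to0}\frac{\mu_t-\mu_0}{t}=-\alpha\rho_{sal}'
-(\id-\LL_0)^{-1}\bigl(X'\rho_{sal}+(X\rho_{reg})'\bigr)\,dx\,,
\end{equation}
the preimage under $\id-\LL_0$ being the one for which the right-hand side
has total mass zero.
\end{theorem}

\begin{proof}
By Proposition~\ref{tangent} we may replace $f_t$ by a family in the
topological class of $f_0$ with the same $v$. The claim on $\alpha$ is then
Lemma~\ref{holder}.

Take $j=1$ in Section~\ref{smooth}, and evaluate everything at $t=0$. By
\eqref{cauchy} there are $r,w\in BV$ with
$$u_n\to\rho\,,\qquad D_xu_n\to r\,,\qquad D_tu_n\to w\qquad\text{in }BV\,.$$
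Also $\sum_p|[u_n]_p-s_p|\le\|u_n-\rho\|\to0$. The distributional derivative
of $u_n$ is $D_xu_n\,dx+\sum_p[u_n]_p\,\delta_p$. In the limit,
$\rho'=r\,dx+\rho_{sal}'$, that is, $\rho_{reg}'=r$.

Since $R_n'(0)\to R'(0)$ for every continuous $\psi$, applying \eqref{rule1} to
$u_n$ and letting $n\to\infty$ gives \eqref{limit}. The case $\psi=1$ is the
second equation in \eqref{weq}. The first is the limit of the identity
$$D_tu_{n+1}=\LL_0D_tu_n-\LL_0(B_xu_n+BD_xu_n)$$
from \eqref{comm}. The two equations determine $w$, by \eqref{gap0}.

If $v=X\circ f_0$, then $\LL_0(vu_n)=Xu_{n+1}$. As $B=Av$, the first identity
in \eqref{comm} gives
$$\LL_0(B_xu_n+BD_xu_n)=D_x\LL_0(vu_n)=X'u_{n+1}+XD_xu_{n+1}\,.$$
This tends to $X'\rho+X\rho_{reg}'$, which equals
$X'\rho_{sal}+(X\rho_{reg})'$ on $I$.
\end{proof}

\begin{remark}\label{normal}
A preimage under $\id-\LL_0$ is defined only up to a multiple of $\rho$, and
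the statement in \cite{BS3} does not specify one. The choice above is forced,
because every $\mu_t$ has mass one. If $(\id-\LL_0)^{-1}$ is instead read as
$\sum_n\LL_0^n$, the term $(\sum_p\alpha(p)s_p)\,\mu_0$ must be added to
\eqref{BSformula}. This term is not seen by observables with
$\int\psi\,d\mu_0=0$, but it need not vanish.

For example, let $f_0(x)=a-1-a|x|$ with $\sqrt2<a<2$. Here $\rho_{reg}'=0$,
and $\rho$ is supported in $[c_2,c_1]\subset[-c_1,c_1]$. Take a smooth odd
$\alpha$ with $\alpha(1)=0$ and $\alpha(x)=x$ on $[-c_1,c_1]$, and conjugate
$f_0$ by $h_t=\id+t\alpha$. Then $v=X\circ f_0$ for
$X(y)=\alpha(y)+a\,\alpha((c_1-y)/a)$, which is constant on $[c_2,c_1]$. So
$X'\rho+X\rho_{reg}'=0$. On the other hand,
$\rho_t(x)=(1+t)^{-1}\rho(x/(1+t))$, whence
$\partial_t\mu_t|_{t=0}=-\alpha\rho_{sal}'-\mu_0$ and $w=-\rho$.
\end{remark}

\appendix
\section{The standard bounds on $BV$}

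The arguments below go back to Lasota and Yorke \cite{LY} and Keller
\cite{Ke}; see also \cite{KL}. We write $\LL_f$ for the transfer operator of
a map $f$.

\begin{lemma}\label{close}
For $f$ and $\tilde f$ in a $\BB^2$-bounded subset of $\UU^2$,
$$\|(\LL_{\tilde f}-\LL_f)\varphi\|_{L^1}\le C\|\tilde f-f\|_{\BB^1}\|\varphi\|\,.$$
\end{lemma}

\begin{proof}
Let $F_s=f+s(\tilde f-f)\in\UU^2$ for $0\le s\le1$. If $\psi$ is $C^1$ and
$|\psi|\le1$, integration by parts gives
$$
\Bigl|\frac{d}{ds}\int(\psi\circ F_s)\,\varphi\,dx\Bigr|
=\Bigl|\int(\psi\circ F_s)'\,\frac{\tilde f-f}{F_s'}\,\varphi\,dx\Bigr|
\le\Bigl\|\frac{\tilde f-f}{F_s'}\,\varphi\Bigr\|\,.
$$
Use \eqref{bv}, integrate in $s$, and take the supremum over $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unif}]
{\bf Step I: counting laps.}
Given $m\ge1$ and an interval $K\subset I$, let $N$ be the number of laps of
$f_t^m|_K$, and let $E=\inf_K|(f_t^m)'|\ge\Lambda^m$. We claim that there is
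$\gamma\in(0,1)$, independent of $m$, such that $N\le2E^\gamma$ as soon as
$|t|$ and the length $|K|$ are small enough, depending on $m$.

In a topological class, the laps of $f_t^m$ are the images under $h_t$ of
those of $f_0^m$. By Lemma~\ref{motion} their lengths are bounded below, so
$N\le2$ for short $K$.

Suppose now that $f_0$ is good. We have $N\le2^k$, where $k$ is the number of
times $0\le i<m$ with $c\in f_t^i(K)$. At each such time $f_t^i(K)$ lies in any
prescribed neighbourhood $U$ of $c$, if $K$ is short enough. If $c$ is not
periodic for $f_0$, choose $U$ so that $c\notin f_t^i(U)$ for $0<i<m$ and small
$t$. Then $k\le1$. If $c$ has minimal period $q$, choose $U$ and $\kappa>2$ so
that, for small $t$, we have $c\notin f_t^i(U)$ for $0<i<q$ and
$|(f_t^q)'|\ge\kappa$ on $U\setminus\{c\}$. The $k$ times are then at least $q$
apart, and each but the last starts a block of $q$ iterates which expands by at
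least $\kappa$. So $E\ge\kappa^{k-1}$, and the claim holds with
$\gamma=\log2/\log\kappa$.

Fix $m$ with $2\Lambda^{m(\gamma-1)}\le1/6$. By the claim, we can fix
$\epsilon$ and a finite partition of $I$ into intervals $K$, for each of which
$N\le E/6$ for all $t\in T$.

\smallskip
{\bf Step II: the Lasota--Yorke inequality.}
Let $0\le b\le j$ and $G=|(f_t^m)'|^{-1}((f_t^m)')^{-b}$. On a lap $Z$ of
$f_t^m|_K$ we have $|G|\le1/E$ and $|G'|\le C$. Taking variations over open
intervals, and using
$\sup_K|\varphi|\le\var_K\varphi+|K|^{-1}\int_K|\varphi|\,dx$, we get
$$
\|\LL_{t,b}^m(\varphi\one_Z)\|\le\var_Z(G\varphi)+2\sup_Z|G\varphi|
\le\frac3E\,\var_K\varphi+C\int_K|\varphi|\,dx\,.
$$
Summing over $Z$ and $K$ gives
$\|\LL_{t,b}^m\varphi\|\le\frac12\|\varphi\|+C\|\varphi\|_{L^1}$. The
operators $\LL_{t,b}$ are uniformly bounded on $BV$, by \eqref{bv}, and have
norm at most $\Lambda^{-b}$ on $L^1$. Iterating,
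\begin{equation}\label{LY}
\|\LL_{t,b}^n\,\varphi\|\le C2^{-n/m}\|\varphi\|+C\|\varphi\|_{L^1}\,,
\qquad n\ge0\,.
\end{equation}
In particular all powers are uniformly bounded on $BV$.

\smallskip
{\bf Step III: contraction.}
Applying \eqref{LY} to $\LL_{t,b}^n\varphi$ gives
$$\|\LL_{t,b}^{2n}\varphi\|\le C2^{-n/m}\|\varphi\|+C\|\LL_{t,b}^n\varphi\|_{L^1}\,.$$
If $b\ge1$, the last norm is at most $\Lambda^{-n}\|\varphi\|$. If $b=0$ and
$\int\varphi\,dx=0$, it is at most $C(\theta_0^n+n|t|)\|\varphi\|$, by
\eqref{gap0}, Lemma~\ref{close} and the identity
$$\LL_t^n-\LL_0^n=\sum_{i=0}^{n-1}\LL_t^{n-1-i}(\LL_t-\LL_0)\LL_0^i\,.$$
Choose $n$ large and then $\epsilon$ small. In both cases
$\|\LL_{t,b}^{2n}\varphi\|\le\frac12\|\varphi\|$, and \eqref{gap} follows by
iteration, since $\LL_t$ preserves integrals.
\end{proof}

We finish with the comparison of tangent families
(cf.\ \cite[Proposition~3.3]{BS1}).

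\begin{proposition}\label{tangent}
Let $f_t$ and $\tilde f_t$ be $C^2$ families in $\UU^3$ with the same value and
derivative at $t=0$, and let $f_0$ be good and mixing. Then their SRB densities
satisfy $\|\rho_t-\tilde\rho_t\|_{L^1}=O(t^2|\log|t||)$ as $t\to0$.
\end{proposition}

\begin{proof}
The function
$\varphi=(\id-\LL_t)(\rho_t-\tilde\rho_t)
=(\LL_{f_t}-\LL_{\tilde f_t})\tilde\rho_t$
has zero integral and $\|\varphi\|\le C$. By Lemma~\ref{close},
$\|\varphi\|_{L^1}\le Ct^2$. Now \eqref{gap} gives
$\rho_t-\tilde\rho_t=\sum_{n\ge0}\LL_t^n\varphi$, and the $L^1$ norm of this sum
is at most $C\sum_n\min\{t^2,\theta^n\}=O(t^2|\log|t||)$.
\end{proof}

\end{document}
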